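\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{Crossing}{Crossing Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Condition}{Condition}

\title{Reputation under Short Memories without Supermodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} A patient player faces short-run players who see only how often he took each action in the last $K$ periods. Pei (2024) shows that he secures his commitment payoff when payoffs are monotone-supermodular. I show that he does so in every finite game in which the commitment action is his costliest, provided that either a weaker complementarity condition holds or the prior probability of the commitment type exceeds an explicit cutoff. Both conditions are sharp for every $K$. In the product choice game, if consumers trust at even odds and the prior is below the cutoff, then any failure of supermodularity admits equilibria in which the seller gets his minmax payoff. If consumers demand better than even odds, then the reputation result holds at every prior for open sets of strictly submodular payoffs.

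\section{Introduction}

Can a seller profit from a reputation when consumers see only a tally of his recent conduct? Pei (2024) shows that he can, however short the tally and however unlikely the commitment type, if effort is cheaper when consumers trust him more. That supermodularity assumption excludes two common specifications. In Ekmekci (2011), the cost of effort does not depend on trust. In Liu (2011) and Liu and Skrzypacz (2014), it rises with trust.

This paper asks what the reputation result really requires. The leading example is the product choice game:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
seller $\backslash$ consumer & $T$ (trust) & $N$ (no trust)\\ \hline
$H$ (high effort) & $1,\ 1$ & $-c_N,\ x$\\ \hline
$L$ (low effort) & $1+c_T,\ -x$ & $0,\ 0$\\ \hline
\end{tabular}\quad with $c_T,c_N>0$ and $x\in(0,1)$.
\end{center}
A consumer trusts if she expects $H$ with probability above $x$. The seller's commitment payoff is $1$ and his minmax payoff is $0$. Let
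\[ r\equiv\frac{1+c_T}{1+c_N}. \]
Pei proves the reputation result for $r<1$. He also shows that it fails at small priors when $r>K$, where $K$ is the memory length.

Theorem \ref{T1} gives two sufficient conditions in general finite games. The first weakens Pei's assumptions and yields a payoff bound that is uniform in $K$. The second involves no complementarity at all. It asks that the prior probability of the commitment type exceed a closed-form cutoff $\overline\pi_K$, which is of order $K^{-\max\{1,(1-x)/x\}}$.

Theorem \ref{T2} shows that both conditions are sharp at every memory length. When consumers have two actions and the seller's payoff is monotone, the first is necessary for the result to hold at all priors and all consumer preferences. The cutoff in the second cannot be lowered. Together, the two theorems settle the product choice game for $x<1/2$: apart from the single prior $\overline\pi_K$, the seller secures $1$ if $r<1$ or the prior exceeds $\overline\pi_K$, and his lowest equilibrium payoff tends to $0$ otherwise.

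One might therefore expect supermodularity to be necessary at small priors for every $x$. Theorem \ref{T3} disproves this. For example, let $K=10$, $x=0.6$ and $c_N=1$. The reputation result holds at every prior when $c_T<1$, when $1<c_T\le1.4$, and when $17<c_T<19$. It fails at small priors when $c_T=1$ and when $c_T\ge19$. My classification for $x>1/2$ is complete up to knife-edge cases when $K\le2$, but it is only partial when $K\ge3$.

The main tool is the \textit{crossing lemma}, a family of linear inequalities that link the seller's action frequencies across tallies. They hold for every strategy and every payoff function. They limit how long consumers can remain rationally distrustful, and under submodular payoffs they reduce the seller's long-run behavior to a short list of cycles.

\paragraph{Related Literature:} The closest paper is Pei (2024).\footnote{Numbered results of that paper refer to its arXiv version.} The model and the use of occupation measures are his, and Lemma \ref{noback} is his no-back-loop argument recast in terms of the value function. The treatment of the first $K$ periods in Theorem \ref{T1} uses the counting argument of Fudenberg and Levine (1989).

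Liu and Skrzypacz (2014) study ordered records and submodular payoffs, and obtain a reputation result when records are long relative to the prior. I find the exact tradeoff between the prior and the memory length for unordered records. The equilibria in Appendix \ref{bubble} adapt their idea of a reputation bubble, in which trust rises although the seller is known to be strategic. Two of my constructions keep the seller indifferent at all histories, an idea familiar from Ely and V\"alim\"aki (2002). Pei (2023a,b) obtains minmax payoffs through other channels, namely observational learning and erasable records.

\section{Baseline Model}

In each period $t=0,1,\dots$, player 1 chooses $a_t\in A$ and a new player 2 simultaneously chooses $b_t\in B$. Both sets are finite, and stage-game payoffs are $u_1$ and $u_2$. With probability $\pi_0\in(0,1)$, player 1 is a commitment type who always plays $a^*$. Otherwise he is strategic: he observes the whole history and maximizes $\sum_t(1-\delta)\delta^tu_1(a_t,b_t)$.

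Player 2 observes only a \textit{record}, which lists how many times each action occurred in the last $\min\{t,K\}$ periods. Her prior assigns probability $(1-\delta)\delta^t$ to date $t$, and her strategy maps records to $\Delta(B)$. A record is \textit{full} if it has length $K$, and \textit{clean} if it contains only $a^*$. I maintain one assumption on payoffs.

\begin{Assumption}\label{A1}
$c(a,b)\equiv u_1(a,b)-u_1(a^*,b)>0$ for every $a\ne a^*$ and $b\in B$.
\end{Assumption}

The \textit{commitment payoff} is $v^*\equiv\min_{b\in\mathrm{BR}_2(a^*)}u_1(a^*,b)$. Fix $x\in(0,1)$ such that $u_1(a^*,b)\ge v^*$ whenever $b$ best replies to some $\alpha\in\Delta(A)$ with $\alpha(a^*)>x$. Such an $x$ exists by upper hemicontinuity. In the product choice game I take it to be the parameter $x$. Let
\[ \tau\equiv\frac{1-x}{x},\qquad \rho\equiv\frac{\pi_0}{1-\pi_0}. \]
Let $\mathcal B^*\subset\Delta(B)$ be the set of mixed actions that best reply to some $\alpha\in\Delta(A)$. Let $W$ be the limit inferior, as $\delta\to1$, of the strategic type's lowest Nash equilibrium payoff. The \textit{reputation result} is the inequality $W\ge v^*$.

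\section{Results}

\subsection{Reputation Result without Supermodularity}

\begin{Condition}\label{C1}
For every $a\ne a^*$ and $\beta,\beta'\in\mathcal B^*$, if $u_1(a,\beta)>u_1(a,\beta')$, then $c(a,\beta)<c(a,\beta')$.
\end{Condition}

This condition compares each action with $a^*$ only, and it needs no order on $A$ or $B$. Next, define the cutoff
\begin{equation}
\overline\pi_K\equiv\frac{x}{\Lambda_K},\qquad
\Lambda_K\equiv\begin{cases}1+K\tau&\text{if }x\ge1/2,\\[2pt] \prod_{k=1}^K(1+\tau/k)&\text{if }x\le1/2.\end{cases}
\end{equation}

\begin{Theorem}\label{T1}
Suppose Assumption \ref{A1} holds and $K\ge1$.
\begin{enumerate}
\item If Condition \ref{C1} holds and $1-\delta<\tau\rho$, then player 1's payoff in every Nash equilibrium is at least
\[ (1-\delta^J)\min_{\beta\in\mathcal B^*}u_1(a^*,\beta)+\delta^Jv^*,\qquad J\equiv\min\{K,\lfloor\ln\pi_0/\ln x\rfloor\}. \]
\item If $\pi_0>\overline\pi_K$, then for all $\delta$ close enough to $1$, player 1's payoff in every Nash equilibrium is at least $(1-\delta^K)\min_{b\in B}u_1(a^*,b)+\delta^Kv^*$.
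\end{enumerate}
\end{Theorem}

Pei assumes that $u_1$ is strictly decreasing in $a$, strictly increasing in $b$ and strictly supermodular, and that $\mathcal B^*$ is totally ordered by first-order stochastic dominance (FOSD). These assumptions imply Assumption \ref{A1} and Condition \ref{C1}. So Statement 1 contains his Theorem 1 and its extension to $|B|\ge3$, with $J$ in place of $K$.

To gauge Statement 2, note that player 1 can spoil a clean record at most once every $K+1$ periods. That observation alone gives the reputation result when $\tau\rho>1/(K+1)$. For $x=1/4$ and $K=10$ this requires $\pi_0>1/34$, whereas $\overline\pi_K=1/1144$.

For $t\ge K$, call $s_t\equiv(a_{t-K},\dots,a_{t-1})$ the \textit{state}, and let $s^*\equiv(a^*,\dots,a^*)$. The \textit{level} of a state is the number of its entries that differ from $a^*$. A strategy profile induces the occupation measure
\[ \mu(s,a)\equiv\sum_{t\ge K}(1-\delta)\delta^{t-K}\Pr(s_t=s,\ a_t=a\mid\text{strategic type}). \]
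Let $h_k$ be the $\mu$-probability that the level is $k$ and $a^*$ is played. Let $l_k$ be the $\mu$-probability that the level is $k$ and another action is played. By Bayes rule, player 2 expects $a^*$ with probability $(\rho+h_0)/(\rho+h_0+l_0)$ at level $0$. On average across the records at level $k\ge1$, she expects it with probability $h_k/(h_k+l_k)$. Hence, unless her belief exceeds $x$ at some full record on the equilibrium path,
\begin{equation}\label{D}
l_0\ge\tau(\rho+h_0)\quad\text{and}\quad l_k\ge\tau h_k\ \text{ for }k=1,\dots,K.
\end{equation}

\begin{Lemma}\label{noback}
Under Assumption \ref{A1} and Condition \ref{C1}, there is no Nash equilibrium in which the state both leaves $s^*$ with positive probability and enters $s^*$ from another state with positive probability.
\end{Lemma}

\begin{proof}
Let $V$ be player 1's value function on states. Suppose that on the equilibrium path he plays $a'\ne a^*$ at $s^*$, and plays $a^*$ at $s=(a'',a^*,\dots,a^*)$ with $a''\ne a^*$. Let $\beta,\beta'\in\mathcal B^*$ be player 2's actions at $s^*$ and $s$. Each action leads to the same successor from $s^*$ as from $s$. Optimality therefore gives
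\[ c(a',\beta)\ge c(a',\beta')\quad\text{and}\quad V(s^*)-V(s)\le(1-\delta)\{u_1(a',\beta)-u_1(a',\beta')\}. \]
From $s$, player 1 can keep his record constant by repeating the block $a'',a^*,\dots,a^*$. So $V(s)>u_1(a^*,\beta')$. Since $V(s)=(1-\delta)u_1(a^*,\beta')+\delta V(s^*)$, we get $V(s^*)>V(s)$. Thus $u_1(a',\beta)>u_1(a',\beta')$, which contradicts Condition \ref{C1}.
\end{proof}

Without Condition \ref{C1}, player 1 may leave and re-enter $s^*$ repeatedly, so a different argument is needed. Call a probability measure on pairs $(s,a)$ \textit{stationary} if $s$ and its successor $s'$ have the same distribution. Under an occupation measure these two distributions differ by $O(1-\delta)$. So every limit of occupation measures as $\delta\to1$ is stationary. Define $Y_0\equiv0$ and
\begin{equation}\label{Y}
Y_{k+1}\equiv Y_k+(K-k)l_k-kh_k,\qquad k=0,\dots,K.
\end{equation}

\begin{Crossing}
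Every stationary measure satisfies
\begin{equation}\label{cross}
Y_{K+1}=0\quad\text{and}\quad Y_j\le j(K+1-j)\min\{l_{j-1},h_j\}\ \text{ for }j=1,\dots,K.
\end{equation}
\end{Crossing}

\begin{proof}
Let $\Phi(s_t)\equiv\sum_{i=1}^K(K+1-i)\mathbf 1\{a_{t-i}\ne a^*\}$, the total time for which the current blemishes will remain on the record. If $a$ is played at a state $s$ of level $k$, then $\Phi(s')-\Phi(s)=K\mathbf 1\{a\ne a^*\}-k$. So $Y_j$ is the expectation of $\{\Phi(s')-\Phi(s)\}\mathbf 1\{s\text{ has level below }j\}$. By stationarity, $Y_{K+1}=0$ and
\[ Y_j=\mathbb E[\Phi(s');\text{ the level moves from $j-1$ to }j]-\mathbb E[\Phi(s');\text{ the level moves from $j$ to }j-1]. \]
The two events have the same probability, which is at most $\min\{l_{j-1},h_j\}$. At level $j$ we have $\Phi\le jK-j(j-1)/2$, and at level $j-1$ we have $\Phi\ge j(j-1)/2$. These bounds differ by $j(K+1-j)$.
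\end{proof}

Appendix \ref{appA} derives the next lemma from these inequalities.

\begin{Lemma}\label{cutoff}
If a stationary measure satisfies \eqref{D}, then $\pi_0\le\overline\pi_K$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
For Statement 1, Lemma \ref{noback} implies that the state leaves $s^*$ at most once. So $l_0\le1-\delta<\tau\rho$, and player 2's belief at the full clean record exceeds $x$. Her beliefs at the clean records of lengths $0,\dots,K-1$ multiply to at least $\pi_0$. Hence at most $J$ of them are $x$ or less. All clean records are on the equilibrium path, so playing $a^*$ forever yields the bound.

For Statement 2, Lemma \ref{cutoff} and compactness imply that no occupation measure satisfies \eqref{D} once $\delta$ is close to $1$. So in every equilibrium, player 2's belief exceeds $x$ at some full record on the path. Player 1 can repeat a block of $K$ actions that produces this record. By Assumption \ref{A1}, he then earns at least $v^*$ in every period from $K$ onward.
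\end{proof}

\subsection{Sharpness of the Two Conditions}

Call a game \textit{binary and monotone} if $B=\{N,T\}$, $A$ is totally ordered with maximum $a^*$ and minimum $\underline a$, $u_1$ is strictly decreasing in $a$, and $d(a)\equiv u_1(a,T)-u_1(a,N)>0$ for all $a$. This is Pei's baseline model without supermodularity. The minmax payoff is $\underline v\equiv u_1(\underline a,N)$. Let $w(a)\equiv u_2(a,T)-u_2(a,N)$. When $w$ takes both signs, Condition \ref{C1} reads
\begin{equation}\label{slope}
d(a^*)>d(a)\quad\text{for every }a\ne a^*.
\end{equation}
I say that \textit{reputation collapses} if there are perfect Bayesian equilibria, one for each $\delta$ close to $1$, in which player 1's payoff converges to his minmax payoff.

\begin{Theorem}\label{T2}
Fix any $K\ge1$.
\begin{enumerate}
\item Consider a binary and monotone game in which $u_1(a^*,T)>\underline v$ and \eqref{slope} fails. Suppose $w$ is strictly increasing, $w(a)<0$ for $a\ne a^*$, and $w(a^*)>K|w(\underline a)|$. Then reputation collapses for all small enough $\pi_0$.
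\item In the product choice game, reputation collapses for every $\pi_0<\overline\pi_K$ in each of these cases: (i) $x<1/2$ and $r\ge1$; (ii) $r=1$; (iii) $x>1/2$ and $r\ge K$.
\end{enumerate}
\end{Theorem}

The proof is in Appendix \ref{appB}. Consider binary and monotone games with $u_1(a^*,T)>\underline v$. By Statement 1, for each $K$, condition \eqref{slope} is \textit{necessary and sufficient} for the reputation result to hold at all priors and for all supermodular $u_2$. By Statement 2(ii), the cutoff in Theorem \ref{T1} is optimal for every $K$ and $x$. Case (iii) sharpens Pei's Proposition 2 by identifying the exact cutoff.

\begin{Corollary}
In the product choice game with $x<1/2$ and $\pi_0\ne\overline\pi_K$, we have $W\ge1$ if $c_T<c_N$ or $\pi_0>\overline\pi_K$, and $W=0$ otherwise.
\end{Corollary}

In the equilibria behind this corollary, trust is a convex function of the number of $H$'s on the record. The seller is always willing to shirk. He is also willing to work when his record is not clean and all of its $H$'s are the most recent entries. He builds a streak of random length and then exhausts it.

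\subsection{Submodular Payoffs \& Demanding Consumers}

A seller who builds and exhausts streaks works at most half of the time at intermediate records. This cannot sustain trust when $x>1/2$. The obstacle turns out to be real.

\begin{Theorem}\label{T3}
In the product choice game, suppose $x>1/2$, $1<r<K$, and $r$ is not an integer.
\begin{enumerate}
\item If $x\le1-1/K$ and $r\le1+2/K$, then $W\ge1$ for every $\pi_0$.
\item Let $n\equiv\lceil xK\rceil-1$. For every $\pi_0$,
\[ W\ge\min\Big\{1,\ \frac{c_N(r-n)}{K+1-r}\Big\}. \]
In particular, $W\ge1$ if $c_T\ge K+nc_N$.
\item If $K=2$, then $W\ge1$ for every $\pi_0\ne x(2x-1)$.
\item If $K\ge3$, $x>1-1/K$ and $c_T\le(2-2/K)c_N$, then $W=0$ for all small enough $\pi_0$.
\end{enumerate}
\end{Theorem}

The proof is in Appendix \ref{appC}. Suppose $K\ge3$, $x\ne1/2$ and $c_N<c_T\le(1+1/K)c_N$. Theorems \ref{T2} and \ref{T3} then imply that the reputation result holds at all priors \textit{if and only if} $1/2<x\le1-1/K$. At the other end, when $(K-n)c_N>1$, Statement 2 gives the reputation result for all $r$ just below Pei's threshold $K$.

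The intuition is as follows. In a low-payoff equilibrium, the seller must keep returning to the clean record. Consider the worst record that these cycles connect to it. Consumers withhold full trust there only if he is willing to stay at that record forever. Submodularity then implies that he works at most half of the time at the next better record. Unless that record is clean, consumers do not trust him at all there. This gap in trust can make the return to a clean record too expensive.

\section{Discussions}

\subsection{Games where $|B|\ge3$}

It is natural to ask whether monotone-supermodularity alone, without Pei's FOSD assumption, yields the reputation result. It does not, for any $K$.

\begin{Proposition}
Let $A=\{H,L\}$, $B=\{0,1,2\}$, $u_1(H,\cdot)=(0,2,20)$, $u_1(L,\cdot)=(3,4,21)$, $u_2(H,b)=b$ and $u_2(L,b)=-b$. This game is monotone-supermodular and $v^*=20$. For every $K$, every $\pi_0\le2^{-K-1}$ and every $\delta$ close to $1$, it has an equilibrium in which player 1's payoff is $4$.
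\end{Proposition}

\begin{proof}
At a record with $j$ entries $H$, let $\gamma=j/\{4(\delta+\dots+\delta^K)\}$. Player 2 plays $0$ and $2$ with probability $\gamma/2$ each, and plays $1$ otherwise. Then $H$ pays $2+8\gamma$ and $L$ pays $4+8\gamma$. Each $H$ costs $2$ and raises the discounted sum of future payoffs by $2$. So all strategies yield $4$.

Let the strategic type play $H$ with probability $(2^{-t-1}-\pi_0)/(2^{-t}-\pi_0)$ at the clean record of length $t\le K$, and with probability $1/2$ elsewhere. By induction on the date, the recorded sequence of actions is uniformly distributed, and $H$ follows each sequence with probability $1/2$. So player 2 is always indifferent among her three actions.
\end{proof}

\subsection{Cases that Remain Open}

I do not determine whether $W\ge1$ when $x>1/2$, $K\ge3$, $\pi_0<\overline\pi_K$, $1<r<K$ and the parameters lie outside Theorem \ref{T3}. Lemma \ref{ladder} gives a finite set of necessary conditions for $W<1$ in that region. I do not claim that they are sufficient. Nor do I settle the knife-edge cases $\pi_0=\overline\pi_K$, $x=1/2$ with $r>1$, and the prior excluded in Statement 3.

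\section{Conclusion}

When consumers see only a tally, there are three distinct reasons why a patient seller may secure his commitment payoff. Complementarity makes him unwilling to rebuild a reputation that he has spent. A prior above $\overline\pi_K$ makes distrust at every record statistically impossible. Demanding consumers can make reputation cycles unprofitable even when trust raises the temptation to shirk.

\appendix

\section{Proof of Lemma \ref{cutoff}}\label{appA}

Let $h\equiv\sum_{k\ge1}h_k$. It suffices to show that
\begin{equation}\label{hbound}
\tau h\ge(\Lambda_K-1)l_0.
\end{equation}
Indeed, \eqref{D} then gives
\begin{equation}\label{mass}
1\ge l_0+(1+\tau)h\ge\rho\{\tau+(1+\tau)(\Lambda_K-1)\}=\rho(\Lambda_K/x-1),
\end{equation}
and this implies $\pi_0\le\overline\pi_K$.

A stationary measure is a nonnegative combination of closed walks through the states. On such a walk, each departure from $s^*$ is followed by a return, whose last $K$ steps are plays of $a^*$ at positive levels. So $h\ge Kl_0$, which is \eqref{hbound} for $\tau\le1$.

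Now let $\tau>1$. Define $y_1\equiv1$ and $y_{k+1}\equiv y_k(k+\tau)/(k+1)$. This sequence is increasing, and $\tau\sum_{k=1}^Ky_k=\Lambda_K-1$ by induction on $K$. Let $\theta_{K+1}\equiv0$ and, for $1\le k\le K$,
\[ \theta_k\equiv\frac{y_k+\dots+y_K}{k(K+1-k)y_k},\quad\text{so that}\quad k(K+1-k)\theta_k=1+(K-k)(k+\tau)\theta_{k+1}. \]
For $k<K$,
\[ \frac1{\theta_{k+1}}\ge(k+1)\frac{y_{k+1}}{y_K}\ge(k+1)\Big(1-\sum_{j=k+1}^{K-1}\frac{\tau-1}{j+\tau}\Big)\ge k-(K-k)\tau. \]
Hence $q_k\equiv1+\theta_{k+1}\{(K-k)\tau-k\}\ge0$ for all $k\le K$. I claim that $\sum_{j\ge k}h_j\ge\theta_kY_k$. This is trivial for $k=K+1$. If it holds for $k+1$, then \eqref{D}, \eqref{Y} and \eqref{cross} give
\[ \sum_{j\ge k}h_j\ge h_k+\theta_{k+1}Y_{k+1}\ge\theta_{k+1}Y_k+q_kh_k\ge\Big(\theta_{k+1}+\frac{q_k}{k(K+1-k)}\Big)Y_k=\theta_kY_k. \]
Since $Y_1=Kl_0$, the case $k=1$ is \eqref{hbound}. \qed

\section{Proof of Theorem \ref{T2}}\label{appB}

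Write $[m]\equiv1+\delta+\dots+\delta^{m-1}$, and list sequences of actions from oldest to newest. For $0\le i\le j\le K$, let $C(i,j)$ be the cycle that repeats $L^jH^{K-i}$. If $i<j$, one pass through it plays $L$ at level $i$ exactly $i+1$ times, plays $H$ at level $j$ exactly $K+1-j$ times, and plays each action once at every level in between. The cycle $C(i,i)$ stays at level $i$, with $i$ plays of $L$ and $K-i$ of $H$.

In the product choice game, write the probability of trust as $zc_N/(1+c_N)$ and divide the seller's payoffs by $c_N$. Then
\begin{equation}\label{norm}
H\text{ pays }z-1\quad\text{and}\quad L\text{ pays }rz.
\end{equation}
In these units, values are discounted sums without the factor $1-\delta$.

\subsection{From Cycles to Equilibria}

A \textit{plan} consists of a base state, finite action sequences $C_1,\dots,C_p$ (\textit{loops}) that lead from the base to itself, and an \textit{exit} that repeats one action forever. From period $K$, player 1 first moves to the base in at most $K$ steps. Then, and again after each completed loop, he draws a loop or the exit with fixed probabilities.

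Designate $p$ full records, including the clean one, that the exit visits only finitely often. Let $G_{mi}$ be the sum of $w(a_t)$ over the periods of $C_i$ in which the record is $m$.

\begin{Lemma}\label{plan}
Suppose the equations $\sum_iG_{mi}\xi_i=-\rho w(a^*)\mathbf 1\{m\text{ is clean}\}$, one for each designated $m$, have a unique solution. Suppose this solution is strictly positive and $\xi_e\equiv1-\sum_i\xi_i|C_i|>0$. Then for all $\delta$ close to $1$ and every distribution of $s_K$, the probabilities can be chosen to make player 2 indifferent at all designated records. As $\delta\to1$, the occupation measure converges to the sum of the loops' counts, weighted by $\xi_i$, and a mass $\xi_e$ on the exit's final state and action.
\end{Lemma}

\begin{proof}
The occupation measure of a plan has three parts. The initial steps have mass at most $K(1-\delta)$. Each loop contributes a multiple $\xi_i$ of its discounted counts. The exit contributes a multiple $(1-\delta)\xi_e$ of its discounted counts. Every positive vector $(\xi_1,\dots,\xi_p,\xi_e)$ that gives total mass one is attained, by drawing with probabilities proportional to $(\xi_1,\dots,\xi_p,(1-\delta)\xi_e)$.

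The indifference conditions and the mass condition are $p+1$ linear equations in this vector. Uniformly in the distribution of $s_K$, they converge to the nonsingular system in the statement. So their solution converges and is eventually positive.
\end{proof}

In Appendices \ref{bubble} and \ref{second}, I specify player 2's strategy at full records and give a plan that uses only optimal actions. Player 2's strategy determines the value of each state in period $K$. With these terminal values, the first $K$ periods form a finite game. I take any sequential equilibrium of it and apply Lemma \ref{plan} to the resulting distribution of $s_K$. Off the path, player 1 takes optimal actions. All full records are on the path, so the result is a perfect Bayesian equilibrium. The plans use the exit $LL\cdots$, which is optimal and eventually pays $0$ in every period. So the equilibrium payoff is $O(1-\delta)$.

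\subsection{Statement 2(i)}\label{bubble}

Let $r\ge1$. At a record with $j$ entries $H$, set $z=f_j/r$, where $f_0\equiv0$, $f_{j+1}\equiv f_j+\Delta_j$, and
\[ \Delta_0\equiv\frac1{\delta[K]},\qquad\Delta_j\equiv\Delta_{j-1}\Big(1+\frac{1-1/r}{\delta[K-j]}\Big)\quad\text{for }1\le j\le K-1. \]
The cost of $H$ at that record is $\kappa_j\equiv1+(1-1/r)f_j$. Taking differences in $j$ verifies that
\[ \kappa_j=\sum_{t=1}^K\delta^t\Delta_{\min\{j,K-t\}}\quad\text{for }0\le j\le K-1. \]
Consider a state with $j$ entries $H$, of which $j_t$ lie among its $K-t$ newest entries. Relative to playing $L$ forever, a single $H$ now gains $\sum_{t=1}^K\delta^t\Delta_{j_t}-\kappa_j$. The sequence $\Delta$ is nondecreasing and $j_t\le\min\{j,K-t\}$. So for $j<K$ the gain is at most $0$, and it equals $0$ at the state $L^{K-j}H^j$. For $j=K$ it is $\kappa_{K-1}-\kappa_K\le0$. Therefore:
\begin{itemize}
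\item $L$ is optimal at every state, and $H$ is optimal at $L^{K-j}H^j$ for every $j<K$.
\item If $r=1$, then both actions are optimal at every state.
\end{itemize}
Comparing the two constant strategies at $H^K$ gives $f_K/r-1\le(1-\delta)Kf_K$. Since $f_K$ is bounded, $\limsup_{\delta\to1}f_K/r\le1$. So all trust probabilities are below $1$ for $\delta$ close to $1$.

Take base $L^K$, loops $H^{K-i}L^K$ for $0\le i<K$, and exit $LL\cdots$. The loops are the cycles $C(i,K)$, and I write $\xi_i$ for their weights. Designate levels $0,\dots,K-1$. In the limit, $h_0=0$, $l_0=\xi_0$, $h_k=\xi_0+\dots+\xi_{k-1}$ for $k\ge1$, and $l_k=h_k+(k+1)\xi_k$ for $1\le k<K$. The indifference equations are
\[ \xi_0=\tau\rho,\qquad(k+1)\xi_k=(\tau-1)h_k\quad\text{for }1\le k<K. \]
Since $\tau>1$, their unique solution is positive. It has $h_k=\tau\rho y_k$, with $y_k$ as in Appendix \ref{appA}. The remaining mass is $l_K=\xi_e$. The computation in \eqref{mass} gives
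\begin{equation}\label{slack}
l_K-\tau h_K=1-\rho(\Lambda_K/x-1)>0,
\end{equation}
because $\pi_0<\overline\pi_K$. So Lemma \ref{plan} applies, and player 2 strictly prefers $N$ at level $K$, as required.

\subsection{Statements 2(ii) and 2(iii)}\label{second}

If $r=1$, use player 2's strategy from Appendix \ref{bubble}. If $r\ge K$, set $z=[K]/(r\delta^K)$ at the clean state and $z=0$ elsewhere. This is feasible for $\delta$ close to $1$. In the latter case, a state that ends in exactly $j$ consecutive $H$'s has value $[j]/\delta^j$. To verify this, note that for $j<K$, $H$ attains this value and $L$ yields $0$. At the clean state $L$ attains it, and $H$ does no better because $z\le\delta^{-K}$. In both cases, $H$ is optimal at every state other than $H^K$, and $L$ is optimal at $H^K$ and immediately after any $L$.

Let $x>1/2$. Take base $H^K$, loops $C(0,j)$ with weights $\xi_j$ for $1\le j\le K$, and exit $LL\cdots$. Designate levels $0,\dots,K-1$. Then $l_k=\sum_{j>k}\xi_j$ for $k<K$, and the equations are
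\[ l_0=\tau\rho,\qquad(K+1-k)\xi_k=(1/\tau-1)l_k\quad\text{for }1\le k<K. \]
Since $\tau<1$, their unique solution is positive. It has $\sum_{k\ge1}h_k=Kl_0$, so \eqref{slack} holds again.

The remaining case is $r=1$ and $x=1/2$. Add to the plan of Appendix \ref{bubble} the loop $H^KLH^KL^2\cdots H^KL^K$, with a fixed small weight $\eta>0$. The proof of Lemma \ref{plan} is unaffected. The solution becomes $\xi_0=\rho-K\eta$ and $\xi_k=\eta(K+1-k)/(k+1)$, which is positive. The inequality $l_K>\tau h_K$ persists for small $\eta$.

\subsection{Statement 1}

Suppose first that $d(\underline a)\ge d(a^*)$. After a normalization, the restriction of the game to $\{a^*,\underline a\}$ is a product choice game with $r\ge1$ and $x<1/2$. Use its equilibrium, and let all players treat any other past action as $\underline a$. Those other actions are then strictly worse than $\underline a$.

Otherwise there is $a'\ne a^*$ with $d(a')\ge d(a^*)>d(\underline a)$. Write $H=a^*$ and $L=a'$, and call all other actions \textit{foreign}. Identify player 2's mixed action with the probability of $T$. Define $\gamma_0$ and $g$ by
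\[ g=u_1(L,\gamma_0)=\underline v+(1-\delta)\gamma_0d(\underline a). \]
Since $u_1(L,N)<\underline v<u_1(L,T)$, we have $\gamma_0\in(0,1)$ for $\delta$ close to $1$. Take $f_j$ from Appendix \ref{bubble} with $r=d(L)/d(H)$.

Player 2 plays $N$ at every record that contains a foreign action. At any other record with $j$ entries $H$, full or not, she trusts with probability $\gamma_j\equiv\gamma_0+c(L,\gamma_0)f_j/d(L)$. After subtracting $g$ and dividing by $c(L,\gamma_0)$, the payoffs from $H$ and $L$ are those of Appendix \ref{bubble}. In particular $\limsup u_1(H,\gamma_K)\le\underline v<u_1(H,T)$, so $\gamma_K<1$. Player 1's problem in period $0$ is the same as at the state $L^K$.

\paragraph{Player 1's incentives.} I claim that foreign actions do not raise the value of any state made of $H$ and $L$, and that the value immediately after a foreign action is $\underline v$. Play returns to one of these two kinds of state within $K$ periods. So it suffices to check the Bellman equation between consecutive visits.
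\begin{itemize}
\item At trust $\gamma_j$, a foreign action yields at most $g+(1-\delta)(\gamma_j-\gamma_0)d(\underline a)$. Playing $L$ forever yields at least $g+(1-\delta)(\gamma_j-\gamma_0)d(L)$. At $L^K$, action $\underline a$ yields exactly $g$ and is optimal.
\item After a foreign action, another one within $K$ periods yields at most $\underline v$. Playing $\underline a$ at once attains $\underline v$.
\item After a foreign action, consider $K$ actions from $\{H,L\}$. Starting from $L^K$, the same actions would reach the same state, meet trust of at least $\gamma_0$, and yield at most $g$. So here they yield at most $g-(1-\delta)\gamma_0d(H)<\underline v$.
\end{itemize}

\paragraph{Player 2's incentives.} Let $x'$ solve $x'w(H)+(1-x')w(L)=0$. The assumption on $w$ gives $x'<1/(K+1)$. Let $\pi_0<x'^K$. In period $t<K$, after the history $L^{t-j}H^j$, the strategic type plays $H$ with probability
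\[ \frac{x'^{\,t+1}-\pi_0}{x'^{\,t}-\pi_0}\ \text{ if }j=t,\qquad\frac{x't}{j}\ \text{ if }0<j<t,\qquad x'\ \text{ if }j=0<t. \]
In all other events on the path he plays $L$. By induction, the number of $H$'s before period $t$ is binomial with parameters $(t,x')$, and for $j\ge1$ the history $L^{t-j}H^j$ carries a fraction $j/t$ of its record's probability. So player 2 expects $H$ with probability $x'$ at each of these records.

From period $K$, take base $L^K$, loops $C(i,K)$ for $0\le i\le K$, and exit $\underline a\,\underline a\cdots$. Designate all $K+1$ records without foreign actions. The equations are those of Appendix \ref{bubble} with $\tau'\equiv(1-x')/x'>1$ in place of $\tau$, together with $K\xi_K=\tau'h_K$. Their solution is positive and proportional to $\rho$, so Lemma \ref{plan} applies for small $\pi_0$.

Player 1 plays $\underline a$ immediately after any foreign action, and plays optimally at other histories off the path. At a record with a foreign action, player 2 believes that the latest action was foreign. This agrees with Bayes rule on the path and makes $N$ optimal. The equilibrium payoff is $g$, which converges to $\underline v$. \qed

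\section{Proof of Theorem \ref{T3}}\label{appC}

\subsection{The Structure of Low-Payoff Equilibria}

Let $r>1$ and $x>1/2$. Suppose that along a sequence of Nash equilibria with $\delta\to1$, the seller's payoff converges to $g<1$. Clearly $g\ge0$. Pass to a subsequence along which $(h_k,l_k)$ and the trust probabilities $\beta_k$ at each level converge, and use these symbols for the limits.

If $\beta_k=1$, repeating $C(k,k)$ would yield at least $1$. So every $\beta_k<1$. Hence \eqref{D} holds, with equality at each level where $\beta_k>0$. Define
\[ D\equiv rc_N+(r-1)g,\qquad z_k\equiv\frac{(1+c_T)\beta_k-g}{D},\qquad\lambda\equiv\frac gD. \]
Then $z_k\ge-\lambda$, with equality exactly when $\beta_k=0$. After subtracting $g$ and dividing by $D/r$, payoffs at level $k$ are given by \eqref{norm} with $z=z_k$. In these units the vector $(h,l)$ has payoff $0$. No periodic deviation is profitable, so one pass through $C(i,j)$ has payoff
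\begin{equation}\label{Pi}
\Pi(i,j)=irz_i+\sum_{k=i}^{j-1}(rz_k+z_{k+1}-1)+(K-j)(z_j-1)\le0.
\end{equation}
In particular, $\Pi(k,k)\le0$ means
\begin{equation}\label{zbar}
z_k\le\overline z_k\equiv\frac{K-k}{K+(r-1)k}.
\end{equation}

\begin{Lemma}\label{decomp}
The vector $(h,l)$ is a nonnegative combination of the count vectors of cycles $C(i,j)$ with $\Pi(i,j)=0$.
\end{Lemma}

\begin{proof}
I subtract pieces from $(h,l)$ while preserving nonnegativity and \eqref{cross}.

\textit{Step 1.} Suppose $Y$ is negative on a maximal run $\{i+1,\dots,j\}$. Since $Y_1=Kl_0\ge0$ and $Y_K=Kh_K\ge0$, we have $1\le i<j\le K-1$. Let $\varepsilon$ be the least value of $|Y|$ on the run. Subtract $\varepsilon/i$ from $h_i$ and $\varepsilon/(K-j)$ from $l_j$. This raises $Y$ by $\varepsilon$ on the run and leaves it unchanged elsewhere. By \eqref{Y}, the new vector satisfies $ih_i\ge Y_i\ge0$ and $(K-j)l_j\ge Y_{j+1}\ge0$. So it is nonnegative and satisfies \eqref{cross}. By \eqref{zbar} and $r>1$, the subtracted piece has payoff
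\[ \varepsilon\Big(\frac{z_i-1}{i}+\frac{rz_j}{K-j}\Big)\le\varepsilon r\Big(\frac1{K+(r-1)j}-\frac1{K+(r-1)i}\Big)<0. \]
After finitely many such steps, $Y\ge0$.

\textit{Step 2.} Suppose $Y$ is positive on a maximal run $\{i+1,\dots,j\}$. The cycle $C(i,j)$ has $Y_k=k(K+1-k)$ on this run and $Y_k=0$ elsewhere. Subtract $\varepsilon C(i,j)$, where $\varepsilon$ is the least value of $Y_k/\{k(K+1-k)\}$ on the run. These ratios all fall by $\varepsilon$, as do $h_k$ and $l_k$ for $i<k<j$. By \eqref{Y}, the new vector satisfies $(K-i)l_i\ge Y_{i+1}\ge0$ and $jh_j\ge Y_j\ge0$. So it is nonnegative and satisfies \eqref{cross}. After finitely many such steps, $Y=0$.

\textit{Step 3.} Now $(K-k)l_k=kh_k$ for every $k$, so the remainder is a nonnegative combination of the cycles $C(k,k)$.

All pieces have nonpositive payoffs, and these sum to $0$. So Step 1 never occurs, and every cycle with positive weight has payoff $0$.
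\end{proof}

Call a cycle \textit{active} if it has positive weight in this decomposition. Define $R_1\equiv K-rz_0$ and $R_{j+1}\equiv R_j-(r+1)z_j$. Then $\Pi(0,j)=(K+1-j)z_j-R_j$ for $j\ge1$. Since also $z_0\le1$,
\begin{equation}\label{R}
R_1\ge K-r\quad\text{and}\quad(K+1-j)z_j\le R_j\ \text{ for }1\le j\le K.
\end{equation}
Call level $j\ge1$ \textit{tight} if $\Pi(0,j)=0$. At a tight level, $R_{j+1}=(K-j-r)z_j$.

\begin{Lemma}\label{ladder}
There is a tight level $M>(1-x)K$ with $z_M=\overline z_M$ such that each level $j\in\{1,\dots,M-1\}$ is tight or has $z_j=-\lambda$. If $r<K$ and $r$ is not an integer, then $M<K$.
\end{Lemma}

\begin{proof}
Let $M$ be the lowest level such that no active $C(i,j)$ has $i\le M<j$. Since $l_0>0$, we have $M\ge1$.

I claim that every active $C(i,j)$ with $i\le M$ has $\Pi(0,j)=0$. This is clear for $i=0$. For $i\ge1$, pick an active $C(i',j')$ with $i'\le i-1<j'$. By induction, $\Pi(0,j')=0$. By \eqref{Pi},
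\[ \Pi(0,j)+\Pi(i,j')=\Pi(i,j)+\Pi(0,j')=0. \]
Both terms on the left are nonpositive, so both vanish.

Every active cycle that visits level $M$ has $j=M$, and at least one has $i<M$. So $M$ is tight. The cycles with $i<M$ play only $H$ at level $M$. Hence $l_M\ge\tau h_M$ requires that $C(M,M)$ be active and that $M>\tau(K-M)$. That is, $z_M=\overline z_M$ and $M>(1-x)K$.

For $1\le k<M$ we have $l_k>0$. If $\beta_k>0$, then $h_k=l_k/\tau>l_k$. Only cycles with $j=k$ play $H$ more often than $L$ at level $k$. So one of them is active and $k$ is tight.

Finally, suppose $M=K$, so that $R_K=z_K=0$. I argue downward from $j=K-1$. Suppose $K-j<r$ and $R_{j+1}=0$. Then \eqref{R} gives $(K-j-r)z_j\le0$, so $z_j\ge0$. Whether $j$ is tight or $z_j=-\lambda$, it follows that $z_j=0$ and $R_j=0$. Next suppose $K-j>r$ and $R_{j+1}\le0$. Both alternatives give $z_j\le0$, so $R_j\le0$. If $r$ is not an integer, these cases cover every $j$. Then $R_1\le0$, which contradicts \eqref{R} when $r<K$.
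\end{proof}

\subsection{Statements 1--3}

Suppose $W<1$ and apply the above with $g=W$. Let $m\equiv K-M$, so that $1\le m\le n$.

\paragraph{Statement 2.} By \eqref{R}, $(m-r)\overline z_M=R_{M+1}\ge mz_{M+1}\ge-m\lambda$. Thus
\[ \frac{g}{rc_N+(r-1)g}\ge\frac{r-m}{r(K-m)+m}. \]
This rearranges to $g(K+1-r)\ge c_N(r-m)$, and the right side is at least $c_N(r-n)$. The inequality $c_N(r-n)\ge K+1-r$ is equivalent to $c_T\ge K+nc_N$.

\paragraph{Statement 1.} Here $K\ge3$, $M\ge2$ and $\epsilon\equiv r-1\le2/K<1$. If level $M-1$ were tight, then
\[ z_{M-1}=\frac{R_M}{m-\epsilon}=\frac{m(m+1)}{(m-\epsilon)(K+\epsilon M)}>\frac{m+1}{K+\epsilon(M-1)}=\overline z_{M-1}, \]
where the inequality reduces to $K+\epsilon M>m$. This violates \eqref{zbar}. So $z_{M-1}=-\lambda\le0$, and
\[ R_{M-1}\le R_M<m(m+1)/K. \]
On the other hand, \eqref{R} gives $R_{j+1}\ge R_j(K-j-r)/(K+1-j)$, and this factor is positive for $j\le M-2$. Using $R_1\ge K-r$ and $1-\epsilon/i\ge(1-1/i)^\epsilon$, we obtain
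\[ R_{M-1}\ge\frac{(m+1)(m+2)}{K}\prod_{i=m+1}^{K-1}\Big(1-\frac\epsilon i\Big)\ge\frac{(m+1)(m+2)}{K}\Big(\frac mK\Big)^\epsilon. \]
The two bounds imply $(K/m)^\epsilon>1+2/m$. But $(K/m)^\epsilon\le1+\epsilon K/m\le1+2/m$, a contradiction.

\paragraph{Statement 3.} Here $M=1$, so $z_1=1/(r+1)$, $z_0=2/(r+1)$ and $z_2\le R_2=(1-r)z_1<0$. Hence only $C(0,1)$ and $C(1,1)$ can be active. Let their weights be $\xi$ and $\xi'$. Since $z_0,z_1>0$, condition \eqref{D} binds at levels $0$ and $1$. So $\xi=\tau\rho$ and $\xi'=\tau(2\xi+\xi')$. The total mass is $3\xi+2\xi'=1$. These equations force $\rho=(1-\tau)/\{\tau(3+\tau)\}$, that is, $\pi_0=x(2x-1)$.

\subsection{Statement 4}

I return to the units of Appendix \ref{appB}. Full trust corresponds to $\widehat z\equiv(1+c_N)/c_N$. The hypotheses give $1<r<2$, $(r-1)\widehat z\le(K-2)/K$ and $\tau(K-1)<1$.

Let $e_0$ be the clean state, and let $e_i$ be the state whose only $L$ was played $i$ periods ago. Set $z=0$ at levels $2$ and above. Choose $z_0$, $z_1$ and values $V_i$ for the states $e_i$ to solve
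\[ V_1=rz_1,\quad V_K=rz_1+\delta V_1,\quad V_0=rz_0+\delta V_1,\quad V_i=z_1-1+\delta V_{i+1}\ \ (1\le i\le K), \]
where $V_{K+1}\equiv V_0$. At $\delta=1$ this linear system has a unique solution, in which
\[ z_0=\frac K{K+r-1},\qquad z_1=\frac{K-1}{K+r-1},\qquad V_{i+1}-V_i=\frac r{K+r-1}\ \ (1\le i\le K). \]
So it has a nearby solution for $\delta$ close to $1$. If the two newest $L$'s of a state were played $i<j\le K$ periods ago, assign it the value $\max\{0,V_i-z_1[K+1-j]\}$.

I check the Bellman equation. Take $\delta>r-1$. If the newest $L$ is $i$ periods old, playing $L$ leads to a state of value $0$ when $i\le K-2$, and of value $(r-1)z_1$ when $i=K-1$.
\begin{itemize}
\item At levels $2$ and above, $H$ yields $\max\{-1,V_i-z_1[K+1-j]\}$. Action $L$ yields $0$ if $i\le K-2$, and $\delta(r-1)z_1\le V_{K-1}-z_1$ if $i=K-1$.
\item At $e_i$ with $1\le i\le K-2$, $L$ yields $V_1\le V_i$. At $e_{K-1}$ it yields $V_1+\delta(r-1)z_1$. This is below $V_{K-1}$ because $(r-1)(K-1)<(K-2)r$.
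\item At $e_K$ both actions are optimal. At $e_0$ the successors are the same and $z_0>z_1$, so $L$ is optimal.
\end{itemize}

Take base $e_1$, loops $H^KL$ and $H^{K-1}L$, and exit $LL\cdots$. All of these use optimal actions. Designate levels $0$ and $1$. The equations are $\xi_1=\tau\rho$ and $\xi_2=\tau\{K\xi_1+(K-1)\xi_2\}$. Since $\tau(K-1)<1$, Lemma \ref{plan} applies for small $\pi_0$. Provided that $s_K\in\{e_0,e_1\}$, only $L$ is played at higher levels, so $N$ is optimal there.

In periods $0,\dots,K-2$, the seller plays $H$ and consumers fully trust a clean record. In period $K-1$ they respond to a clean record with $z_1$. The seller then faces the same problem as at $e_K$, and he mixes so that $H$ has total probability $x$. This is possible for $\pi_0\le x$. All other records shorter than $K$ are off the path, and consumers play $N$ there.

A first deviation to $L$ in a period $t\le K-2$ leaves the seller with continuation value at most $V_1-z_1$. This is because his problem is then that of $e_1$, with no trust in the first period and weakly less trust afterward. As $\delta\to1$, deviating therefore yields at most $r\widehat z+V_1-z_1$, while conforming yields at least $\widehat z-1+V_1+rz_1$. Conforming is strictly better because
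\[ (r+1)z_1-1=\frac{r(K-2)}{K+r-1}>\frac{K-2}{K}\ge(r-1)\widehat z. \]
So this is a Nash equilibrium, and its payoff is $O(1-\delta)$. \qed

\end{document}
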